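\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title{A short proof of the energy identity for Yang-Mills $\alpha$-connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the energy identity of Hong and Schabrun for sequences of Yang-Mills $\alpha$-connections on a closed four-manifold as $\alpha\to1$. One integration by parts bounds $(1+|F|^2)^{1/4}$ in $W^{1,2}$ on the whole manifold, and Hardy's inequality then rules out any loss of energy between the bubbles. No gauge is chosen and no equation is studied on the neck regions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout this paper $M$ is a closed connected Riemannian four-manifold, and $E\to M$ is a vector bundle with compact structure group $G\subset O(n)$. The energy of a connection $A$ with curvature $F_A$ is
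\[
YM(A)=YM(A;M),\qquad\text{where}\quad YM(A;U)=\int_U|F_A|^2\,dV .
\]
Its critical points, the Yang-Mills connections, solve $D_A^*F_A=0$.

Like the Dirichlet energy of maps from a surface, $YM$ is conformally invariant and lacks compactness. Sacks and Uhlenbeck \cite{SU} overcame this for maps by perturbing the energy. Hong, Tian and Yin \cite{HTY} carried their method over to connections, using
\[
YM_\alpha(A)=\int_M(1+|F_A|^2)^\alpha\,dV,\qquad\alpha>1 .
\]
A \emph{Yang-Mills $\alpha$-connection} is a weak solution, of class $W^{1,2\alpha}$, of
\begin{equation}\label{EL}
D_A^*\big((1+|F_A|^2)^{\alpha-1}F_A\big)=0 .
\end{equation}
For $\alpha$ near $1$ it is smooth after a gauge transformation (see the Appendix). We also allow $\alpha=1$, and then mean a smooth Yang-Mills connection.

As $\alpha\to1$, critical points of bounded energy may form bubbles, and one asks whether the limit and the bubbles account for all of the energy. For maps, Lamm \cite{Lamm} proved that they do under an entropy condition, and Li and Wang \cite{LW} showed that in general they do not. For connections, Hong and Schabrun \cite{HS} proved that no condition is needed. We derive their theorem from the following estimate, which is global and assumes no smallness of the energy.

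\begin{Theorem}\label{weighted}
There is a constant $C=C(M,G)$ such that every smooth Yang-Mills $\alpha$-connection $A$ with $1\le\alpha\le 21/20$ satisfies
\[
\int_M\frac{|F_A|}{\dist(\cdot,y)^2}\,dV\le C\big(1+YM(A)\big)\qquad\text{for all }y\in M .
\]
\end{Theorem}

The energy identity \cite[Theorem 2]{HS} reads as follows.

\begin{Theorem}\label{main}
Let $A_k$ be Yang-Mills $\alpha_k$-connections on $E$, with $\alpha_k\to1$ and $YM(A_k)\le K$. Then the following hold along a subsequence.
\begin{enumerate}
\item There are a finite set $S\subset M$ and gauge transformations $\phi_k$ over $M\setminus S$ such that $\phi_k^*A_k$ converges in $C^\infty_{\rm loc}(M\setminus S)$ to a Yang-Mills connection $A_\infty$. This connection extends smoothly to a bundle over $M$.
\item There are finitely many non-flat Yang-Mills connections $\tilde A_1,\dots,\tilde A_l$ $(l\ge0)$ on bundles over $S^4$ such that
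\begin{equation}\label{identity}
\lim_{k\to\infty}YM(A_k)=YM(A_\infty)+\sum_{i=1}^lYM(\tilde A_i).
\end{equation}
Each $\tilde A_i$ is a limit of rescalings of $A_k$, in $C^1$ modulo gauge and away from finitely many points. Different bubbles come from disjoint regions of $M$.
\end{enumerate}
\end{Theorem}

We know of two earlier proofs. Both construct a bubble tree and then estimate the connection in a special gauge on each neck. Hong and Schabrun use Uhlenbeck's broken Hodge gauges \cite{Urem} and sum over dyadic annuli, controlling the boundary terms and $\nabla F$ separately. Gauvrit, Laurain and Rivi\`ere \cite{GLR} follow the strategy of \cite{LR,Riv}. They take a Coulomb gauge on the whole neck, which requires a gauge theorem for curvature that is small only in $L^{2,\infty}$, and then bound $F$ in $L^{2,1}$ by elliptic estimates in Lorentz spaces.

Here the analysis of the necks is replaced by the inequality
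\begin{equation}\label{holder}
\int_N|F|^2\,dV\le\Big(\sup_N\rho^2|F|\Big)\int_M\rho^{-2}|F|\,dV ,
\end{equation}
where $\rho$ is the truncated distance to a bounded number of points. The last integral is bounded by Theorem \ref{weighted}. If $N$ is what remains after all bubbles have been removed, then the supremum is small, since otherwise there would be one more bubble. The shape of $N$ plays no role, so the bubbles need not be arranged in a tree.

The ingredients have the following sources. Inequality \eqref{holder} is an elementary analogue of the $L^{2,\infty}$--$L^{2,1}$ duality of Lin and Rivi\`ere \cite{LR}. Theorem \ref{weighted} rests on a refined Kato inequality. Such inequalities were used for the decay of Yang-Mills fields by R\aa de \cite{Rade} and Groisser and Parker \cite{GP}. A version for $\alpha$-connections appears in \cite{GLR}, where it is used for pointwise neck estimates after the energy identity has been proved. For $\alpha=1$, a $W^{1,2}$ bound on $|F|^{1/2}$ is implicit in the gap theorems of Gursky, Kelleher and Streets \cite{GKS} and Vieira \cite{Vi}. Finding bubbles through a weighted supremum is a standard device for equations of Yamabe type; see \cite{DHR}. The point of this paper is that the global $W^{1,2}$ bound, combined with Hardy's inequality, makes neck estimates unnecessary.

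Section 2 collects the background and proves Theorem \ref{weighted}, and Section 3 proves Theorem \ref{main}. The Appendix shows that weak solutions are smooth, and is not needed if the $A_k$ are assumed smooth. No result from \cite{HS}, \cite{HTY} or \cite{GLR} is used.

\section{Preliminaries and the weighted curvature estimate}

We write $F$, $D$, $\nabla$ for $F_A$, $D_A$, $\nabla_A$, and $\#$ for bilinear expressions with bounded coefficients. In an orthonormal frame, $D=\sum e^j\wedge\nabla_j$ and $D^*=-\sum\iota_{e_j}\nabla_j$. Besides the linear $L^p$ and Schauder theory of elliptic systems \cite[Chapter 6]{Mo}, we use three classical facts, which are also used in \cite{HS}.

\begin{itemize}
\item[(A)] \emph{Coulomb gauges} (\cite{ULp}, \cite[Chapter 6]{We}). Let $2<p<\infty$, and give the unit ball of $\R^4$ a metric sufficiently $C^2$-close to the Euclidean one. A $W^{1,p}$ connection with $\|F\|_{L^p}$ sufficiently small is $W^{2,p}$-gauge equivalent to $d+a$, where $d^*a=0$ and $\|a\|_{W^{1,p}}\le C\|F\|_{L^p}$. If the connection is smooth, then the gauge is smooth in the interior.
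\item[(B)] \emph{Removable singularities} (\cite{Urem}; see also \cite{Pa}). A smooth Yang-Mills connection of finite energy over a punctured Riemannian $4$-ball extends, up to gauge, to a smooth Yang-Mills connection on a bundle over the ball.
\item[(C)] \emph{Energy gap} (\cite[Lemma 2.3.24]{DK}). There is $\varepsilon_g>0$, depending only on $G$, such that every non-flat Yang-Mills connection over the round $S^4$ has energy at least $\varepsilon_g$.
\end{itemize}

Let $A$ be a smooth solution of \eqref{EL}, and put $w=(1+|F|^2)^{1/2}$. Then $w\nabla_jw=\langle\nabla_jF,F\rangle$, so $|\nabla_jw|\le|\nabla_jF|$. Expanding \eqref{EL} gives
\begin{equation}\label{EL2}
D^*F=\eta\,w^{-1}\iota_{\nabla w}F,\qquad\eta=2(\alpha-1).
\end{equation}
In particular
\begin{equation}\label{almost}
|D^*F|\le\eta\,|\nabla F| .
\end{equation}
Unlike \eqref{EL}, this inequality is unchanged when the metric is multiplied by a constant. In a Coulomb gauge and local coordinates, \eqref{EL2} takes the form
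\begin{equation}\label{system}
\Delta a+\eta\,\Phi(x,F)\,\partial^2a=\Psi(\eta,x,a,\partial a).
\end{equation}
Here $\Delta$ is the Hodge Laplacian, $\Phi$ and $\Psi$ are smooth, $|\Phi|\le C$, and $|\Psi|\le C(1+|a|)(1+|a|^2+|\partial a|)$. This system is elliptic for small $\eta$.

\begin{proof}[Proof of Theorem \ref{weighted}]
At a given point choose the orthonormal frame so that $\nabla w$ is a multiple of $e_1$. Then $|\nabla w|\le|\nabla_1F|$. The maps $c_j=e^j\wedge{}-\iota_{e_j}$ are isometries of the exterior algebra, and the Bianchi identity gives $\sum_jc_j\nabla_jF=DF+D^*F=D^*F$. Hence
\[
|\nabla_1F|\le|D^*F|+|\nabla_2F|+|\nabla_3F|+|\nabla_4F| .
\]
By the Cauchy-Schwarz inequality we obtain the refined Kato inequality
\begin{equation}\label{kato}
|\nabla F|^2\le4|D^*F|^2+5\sum_{j\ge2}|\nabla_jF|^2\le4\eta^2|\nabla F|^2+5\big(|\nabla F|^2-|\nabla w|^2\big).
\end{equation}

Next we pair the Weitzenb\"ock formula $\nabla^*\nabla F=DD^*F+F\#F+\mathrm{Rm}\#F$ with $F/w$ and integrate by parts over $M$. We have
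\[
\langle\nabla F,\nabla(F/w)\rangle=\frac{|\nabla F|^2-|\nabla w|^2}{w},\qquad
|D^*(F/w)|\le\frac{|D^*F|+|\nabla w|}{w},
\]
so \eqref{almost} yields
\[
\int_M\frac{|\nabla F|^2-|\nabla w|^2}{w}\,dV\le\eta(1+\eta)\int_M\frac{|\nabla F|^2}{w}\,dV+C\int_M\big(|F|^2+|F|\big)\,dV .
\]
Together with \eqref{kato}, this gives
\[
(1-5\eta-9\eta^2)\int_M\frac{|\nabla F|^2}{w}\,dV\le C\big(1+YM(A)\big).
\]
The first factor exceeds $2/5$, because $\eta\le1/10$. The function $u=w^{1/2}$ has $|\nabla u|^2=|\nabla w|^2/(4w)$, and therefore
\[
\int_M\big(|\nabla u|^2+u^2\big)\,dV\le C\big(1+YM(A)\big).
\]

Finally, Hardy's inequality states that $\int v^2|x|^{-2}\,dx\le\int|\nabla v|^2\,dx$ for $v\in C_c^\infty(\R^4)$. Applied to a cut-off of $u$ in normal coordinates at $y$, it gives
\[
\int_M\frac{u^2}{\dist(\cdot,y)^2}\,dV\le C\int_M\big(|\nabla u|^2+u^2\big)\,dV
\]
with $C$ independent of $y$. Since $|F|\le u^2$, the theorem follows.
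\end{proof}

\section{Energy Identity}

By Proposition \ref{regular}, after discarding finitely many terms and changing gauge, we may take the connections in Theorem \ref{main} to be smooth. All connections in this section are smooth.

\subsection{Compactness under a curvature bound}

The \emph{rescaling of $A$ at $(y,r)$} is its pull-back by $z\mapsto\exp_y(rz)$, where $z\in\R^4\cong T_yM$, taken together with the pull-back of the metric $r^{-2}g$. Rescaling preserves the energy and \eqref{almost}, and multiplies $|F|$ by $r^2$. As $r\to0$, the rescaled metrics converge smoothly on compact sets to the Euclidean metric.

We say that $A_k\to\tilde A$ \emph{in $C^m$ modulo gauge} on a manifold $X$ if $\psi_k^*A_k\to\tilde A$ in $C^m_{\rm loc}(X)$ for some $G$-bundle isomorphisms $\psi_k$. Here and below, objects indexed by $k$ need only be defined on each compact subset of $X$ for large $k$. The next lemma is a routine form of Uhlenbeck compactness.

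\begin{Lemma}\label{compact}
Let $g_k\to g$ in $C^\infty_{\rm loc}$ be metrics on a four-manifold $X$. Let $A_k$ be $G$-connections satisfying \eqref{almost} with respect to $g_k$, with constants $\eta_k\to0$, and suppose that $|F_{A_k}|$ is locally bounded uniformly in $k$. Then a subsequence converges in $C^1$ modulo gauge to a smooth Yang-Mills connection $\tilde A$. In particular $|F_{A_k}|\to|F_{\tilde A}|$ locally uniformly. If $g_k=g$ and $A_k$ solves \eqref{EL} with $\alpha_k\to1$, then the convergence is in $C^\infty$ modulo gauge.
\end{Lemma}

\begin{proof}
By (A) and scaling, each point lies in a ball on which the $A_k$ have Coulomb forms $a_k$ that are bounded in $W^{1,8}\subset L^\infty$. By \eqref{almost},
\[
|\Delta a_k|\le C\eta_k|\partial^2a_k|+C(1+|\partial a_k|).
\]
For a cut-off function $\chi$, the $L^8$ estimate for $\Delta$ gives
\[
\|\chi a_k\|_{W^{2,8}}\le C\eta_k\|\chi a_k\|_{W^{2,8}}+C .
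\]
So on a smaller ball $a_k$ is bounded in $W^{2,8}\subset C^{1,1/2}$, and $D^*_{A_k}F_{A_k}\to0$ in $L^8$. A subsequence converges in $C^1$. The limit is a Yang-Mills connection in Coulomb gauge, so it solves \eqref{system} with $\eta=0$ and is smooth. In the last case of the lemma, $a_k$ itself solves \eqref{system}, and the Schauder estimates improve the $C^{1,1/2}$ bound to interior bounds on all derivatives.

The local limits are patched in the usual way (cf.\ \cite{ULp}). Take a locally finite cover by such balls and a diagonal subsequence. The transition function $s$ between two local forms $a,a'$ satisfies $ds=sa'-as$. Hence the transition functions subconverge, with one more derivative than the forms. Their limits are smooth and define a bundle $E'$, on which the local limits form a connection $\tilde A$. Over each ball, the trivializations identify $E'$ with the bundle of $A_k$. Average these identifications with a partition of unity. In the trivializations, the average converges to the identity matrix, again with one more derivative than the forms. The nearest point projection onto $G$ commutes with left and right multiplication by $G$, so it turns the average into the required isomorphism $\psi_k$.
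\end{proof}

\subsection{A pointwise bound away from finitely many points}

\begin{Lemma}\label{points}
There are $\alpha_0>1$ and $r_0,\varepsilon_0>0$ with the following property. For every Yang-Mills $\alpha$-connection $A$ on $E$ with $\alpha\le\alpha_0$, there is a set $P\subset M$ of at most $YM(A)/\varepsilon_0$ points such that
\[
\rho_P^2\,|F_A|\le4\quad\text{on }M,\qquad\text{where }\rho_P=\min\{r_0,\dist(\cdot,P)\},\quad\rho_\emptyset=r_0 .
\]
\end{Lemma}

\begin{proof}
We choose the constants so that, for $\alpha\le\alpha_0$ and $s\le r_0$,
\begin{equation}\label{quantum}
|F(x)|=s^{-2}\ \text{ and }\ \sup_{B_s(x)}|F|\le4s^{-2}\quad\Longrightarrow\quad YM(A;B_s(x))\ge\varepsilon_0 .
\end{equation}
If this were impossible, there would be counterexamples with $\alpha\to1$, $s\to0$ and $YM(A;B_s(x))\to0$. By Lemma \ref{compact}, their rescalings at $(x,s)$ would subconverge on the unit ball to a connection with zero energy and $|F(0)|=1$, which is absurd.

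Start with $P_0=\emptyset$. Given $P_{j-1}$, consider the compact set
\[
T_j=\{\rho_{P_{j-1}}^2|F|\ge4\}.
\]
If it is empty, take $P=P_{j-1}$. Otherwise let $x_j$ maximize $|F|$ on $T_j$, and put $s_j=|F(x_j)|^{-1/2}$ and $P_j=P_{j-1}\cup\{x_j\}$.

Since $\rho_{P_{j-1}}(x_j)\ge2s_j$, we have $s_j\le r_0$, and $\rho_{P_{j-1}}\ge s_j$ on $B_{s_j}(x_j)$. On this ball, $|F|\le s_j^{-2}$ at points of $T_j$ and $|F|\le4s_j^{-2}$ at all other points. By \eqref{quantum} the ball carries energy at least $\varepsilon_0$. The sets $T_j$ decrease, so $s_i\le s_j$ for $i<j$, and then $\dist(x_i,x_j)\ge2s_j\ge s_i+s_j$. Thus the balls are disjoint, and at most $YM(A)/\varepsilon_0$ points are chosen.
\end{proof}

\subsection{No energy outside the bubble regions}

\begin{proof}[Proof of Theorem \ref{main}]
Write $F_k=F_{A_k}$, let $P_k$ be the set given by Lemma \ref{points}, and put $\rho_k=\rho_{P_k}$. The set $P_k$ has at most $K/\varepsilon_0$ points, and
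\[
\rho_k^{-2}\le r_0^{-2}+\sum_{x\in P_k}\dist(\cdot,x)^{-2}.
\]
So Theorem \ref{weighted} and \eqref{holder} give a constant $C$, independent of $k$, such that
\begin{equation}\label{key}
YM(A_k;N)\le C\sup_N\rho_k^2|F_k|\qquad\text{for every measurable }N\subset M .
\end{equation}
(A supremum over the empty set is $0$.)

For $y\notin P_k$ and $R>0$, define
\[
\Omega_k(y,R)=\big\{x\in M:\ \dist(x,y)\le R\min\{\rho_k(x),\rho_k(y)\}\big\}.
\]
These sets are modelled on the balls of the distance ratio metric \cite{Vu}. As $\rho_k$ is $1$-Lipschitz,
\begin{equation}\label{compare}
(1+R)^{-1}\rho_k(y)\le\rho_k\le(1+R)\rho_k(y)\quad\text{on }\Omega_k(y,R).
\end{equation}
Call two sequences $y_k,y_k'\notin P_k$ \emph{separated} if
\[
\dist(y_k,y_k')/\min\{\rho_k(y_k),\rho_k(y_k')\}\to\infty .
\]
In that case, for each $R$, the sets $\Omega_k(y_k,R)$ and $\Omega_k(y_k',R)$ are disjoint for large $k$. Indeed, by \eqref{compare} a common point $x$ would give
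\[
\dist(y_k,y_k')\le2R\rho_k(x)\le2R(1+R)\min\{\rho_k(y_k),\rho_k(y_k')\}.
\]

\medskip\noindent{\bf Step 1.} The limit on $M$.

Along a subsequence, the sets $P_k$ have the same number of points and these points converge. Let $S$ be the set of their limits. Then $\rho_k\to\rho_S$ uniformly, so $|F_k|\le4\rho_k^{-2}$ is locally bounded on $M\setminus S$. By Lemma \ref{compact}, a subsequence converges there in $C^\infty$ modulo gauge to a Yang-Mills connection $A_\infty$. Its energy is at most $K$, so it extends over $S$ by (B).

The isomorphisms $\psi_k$ are defined on sets $\{\dist(\cdot,S)\ge\delta_k\}$ with $\delta_k\to0$. These sets are deformation retracts of $M\setminus S$, so the $\psi_k$ extend from them to $M\setminus S$. Using one of them to identify the limit bundle with $E|_{M\setminus S}$, we obtain the gauge transformations $\phi_k$. This proves (1).

Fix a point of $M\setminus S$, regard it as a constant sequence $y_k^0$, and put $\tilde A_0=A_\infty$. For fixed $R$ and large $k$, the sets $\Omega_k(y_k^0,R)$ lie in one compact subset of $M\setminus S$, by \eqref{compare}. They contain any given compact subset of $M\setminus S$ once $R$ and $k$ are large. Hence, for $i=0$,
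\begin{equation}\label{capture}
\lim_{R\to\infty}\limsup_{k\to\infty}\big|YM(A_k;\Omega_k(y_k^i,R))-YM(\tilde A_i)\big|=0 .
\end{equation}

\medskip\noindent{\bf Step 2.} One bubble.

Suppose that a sequence $y_k^i$ satisfies
\begin{equation}\label{bubble}
r_k:=\rho_k(y_k^i)\to0,\qquad\liminf_{k\to\infty}r_k^2|F_k(y_k^i)|>0 .
\end{equation}
Rescale at $(y_k^i,r_k)$. Along a subsequence, each point of $P_k$ either converges in the rescaled coordinates or leaves every bounded set. Let $Z\subset\R^4$ be the finite set of limits. In these coordinates $\rho_k/r_k\to\dist(\cdot,Z)$ locally uniformly, and $\dist(0,Z)=1$. The rescaled curvatures are bounded by $4(\rho_k/r_k)^{-2}$. Lemma \ref{compact} therefore gives, along a subsequence, a Yang-Mills limit $\tilde A_i$ on $\R^4\setminus Z$ of energy at most $K$.

By conformal invariance and (B), $\tilde A_i$ extends to $S^4$. Its curvature at $0$ is nonzero by \eqref{bubble}, so $YM(\tilde A_i)\ge\varepsilon_g$ by (C). For fixed $R$ and large $k$, the rescaled sets $\Omega_k(y_k^i,R)$ lie in one compact subset of $\R^4\setminus Z$, by their definition and \eqref{compare}. They contain any given compact subset of $\R^4\setminus Z$ once $R$ and $k$ are large. Thus \eqref{capture} holds for this sequence too.

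\medskip\noindent{\bf Step 3.} All the bubbles.

Suppose that we have pairwise separated sequences $y_k^0,\dots,y_k^l$, where $y_k^1,\dots,y_k^l$ yield bubbles as in Step 2. Initially $l=0$. Put
\[
N_k(R)=M\setminus\bigcup_{i=0}^l\Omega_k(y_k^i,R).
\]
By \eqref{capture} and disjointness,
\begin{equation}\label{sum}
\lim_{R\to\infty}\limsup_{k\to\infty}\Big|YM(A_k)-YM(A_k;N_k(R))-\sum_{i=0}^lYM(\tilde A_i)\Big|=0 .
\end{equation}
In particular $l\le K/\varepsilon_g$. Since $N_k(R)$ decreases as $R$ increases, we may define
\[
\theta=\lim_{R\to\infty}\limsup_{k\to\infty}\sup_{N_k(R)}\rho_k^2|F_k| .
\]

If $\theta>0$, then along a subsequence there are $R_k\to\infty$ and points $y_k^{l+1}\in N_k(R_k)$ at which $\rho_k^2|F_k|\ge\theta/2$. By the definition of $N_k(R_k)$, this sequence is separated from all the earlier ones. Since $M$ has finite diameter, separation from $y_k^0$ forces $\rho_k(y_k^{l+1})\to0$. So \eqref{bubble} holds, and Step 2 increases $l$ by one. Passing to subsequences preserves \eqref{capture} for the earlier sequences.

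As $l\le K/\varepsilon_g$, after finitely many repetitions we have $\theta=0$. Then \eqref{key} gives
\[
\lim_{R\to\infty}\limsup_{k\to\infty}YM(A_k;N_k(R))=0,
\]
and \eqref{sum} becomes \eqref{identity}.
\end{proof}

\noindent{\bf Remark.} Taking $\alpha_k=1$ for all $k$ gives the energy identity for sequences of Yang-Mills connections in dimension four \cite{Riv}.

\section{Appendix: Regularity}

The smoothness of weak solutions is known. It goes back to Isobe \cite{Is}, and proofs for \eqref{EL} are given in \cite{HS} and \cite{GLR}. To keep the paper independent of these, we prove the case we need by the classical method of finite differences.

\begin{Proposition}\label{regular}
If $\alpha>1$ is sufficiently close to $1$, then every $W^{1,2\alpha}$ weak solution of \eqref{EL} is $W^{2,2\alpha}$-gauge equivalent to a smooth connection.
\end{Proposition}

\begin{proof}
Let $p=2\alpha\le5/2$. By (A), on a small normal coordinate ball $B$ the connection has a Coulomb form $a\in W^{1,p}$. Pointwise norms are now Euclidean, and regularity statements are local in $B$. The equation reads
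\[
\int V\cdot(db+[a\wedge b])\,dx=0\qquad\text{for compactly supported }b\in W^{1,p},
\]
where $V=V(x,F)$ is the gradient in $F$ of $(1+|F|_g^2)^{p/2}\sqrt{\det g}$.

For small $h\in\R^4$ write $f_h=f(\cdot+h)$ and $\tau_hf=f_h-f$. Put $W=1+|F|+|F_h|$ and $\bar a=1+|a|+|a_h|$. Convexity and the mean value theorem give
\begin{align*}
\tau_hV\cdot\tau_hF&\ge cW^{p-2}|\tau_hF|^2-C|h|^2W^p,\\
|\tau_hV|&\le CW^{p-2}\big(|\tau_hF|+|h|W\big).
\end{align*}
Take $b=\tau_{-h}(\chi^2\tau_ha)$, where $\chi$ is a cut-off function. Since $d\tau_ha=\tau_hF-\tau_h(a\wedge a)$, we get
\[
\int\chi^2\,\tau_hV\cdot\tau_hF\le C\int\chi\,\bar a\,|\tau_hV|\,|\tau_ha|+C\int\chi^2W^{p-1}|\tau_ha|^2 .
\]
Young's inequality then gives
\begin{equation}\label{difference}
\int\chi^2W^{p-2}|\tau_hF|^2\le C|h|^2+C\int_{\operatorname{supp}\chi}(W+\bar a^2)^{p-1}|\tau_ha|^2 .
\end{equation}

Suppose that $a\in W^{1,q}$ with $p\le q\le p+1$. Put $\delta(q)=\frac12-\frac1q>0$ and $\frac1{q^*}=\frac1q-\frac14$. Then $|a|^2\in L^{q^*/2}$, and $\delta(q^*/2)=2\delta(q)$. In particular $W+\bar a^2$ is bounded in $L^q$. So the last integral in \eqref{difference} is at most $C\|\tau_ha\|_{L^t}^2$, where $\frac2t=1-\frac{p-1}q$. Interpolating between $\|\tau_ha\|_{L^q}\le C|h|$ and $\|\tau_ha\|_{L^{q^*}}\le C$, we find
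\[
\int\chi^2W^{p-2}|\tau_hF|^2\le C|h|^{2\sigma},\qquad\sigma=3-\frac{2(p+1)}q\in(0,1].
\]
Hence $F$ and $|F|^{p/2}$ lie in $W^{s,2}$ for all $s<\sigma$, and in $W^{1,2}$ if $\sigma=1$. By the Sobolev embedding, $F\in L^{\tilde q}$ whenever $1/\tilde q>(2-\sigma)/(2p)$, that is, whenever $\delta(\tilde q)<\frac{p+1}p\delta(q)$. We may take $\delta(\tilde q)=\frac43\delta(q)$. Then $da=F-a\wedge a\in L^{\tilde q}$ and $d^*a=0$, so $a\in W^{1,\tilde q}$.

Starting from $q=p$, we reach $a\in W^{1,p+1}$ in finitely many steps. For $q=p+1$ we have $\sigma=1$, so $F\in W^{1,2}\cap L^{2p}$. Also $|a|^2\in L^6\subset L^{2p}$. It follows that $a\in W^{1,2p}\subset L^\infty$, and then that $a\in W^{2,2}$. By the chain rule, \eqref{system} now holds almost everywhere, with right side in $L^{2p}$. Thus
\[
L(\chi a)\in L^{2p}(B),\qquad\text{where }L=-g^{ij}\partial_i\partial_j+\eta\,\Phi(x,F(x))\,\partial^2 .
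\]
For $B$ and $\eta$ small, the coefficients of $L$ are uniformly close to those of the Euclidean Laplacian. By a Neumann series, $L$ is then an isomorphism from $W^{2,s}\cap W_0^{1,s}(B)$ onto $L^s(B)$ for all $s\in[2,5]$. Existence for $s=2p$ and uniqueness for $s=2$ show that $\chi a\in W^{2,2p}\subset C^{1,1-2/p}$. Schauder theory applied to \eqref{system} shows that $a$ is smooth.

The transition functions between these local gauges satisfy $ds=sa'-as$, so they are smooth as well. Thus $A$ is a smooth connection on a smooth bundle that is $W^{2,p}$-isomorphic to $E$. This isomorphism is continuous, so it can be approximated by a smooth isomorphism. The two differ by the required gauge transformation.
\end{proof}

\end{document}
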